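# Subquintic computation of the exact matching distance, and a tight bound on switch points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the exact matching distance of two bi-persistence modules with $n$ generators and relations in expected time $O(n^{2+\omega+\varepsilon})$, where $\omega$ is the matrix multiplication exponent. This gives $O(n^{4.372})$; the best previous bound was $O(n^5\log^3 n)$. For any fixed number $d\ge3$ of parameters, the same algorithm takes expected time $O(n^{4d-4+\varepsilon})$. We also prove that $\Omega(n^4)$ switch points are necessary in the worst case, and that the problem is NP-hard and W[1]-hard when $d$ is part of the input.

## 1. Introduction

Fix a field $\mathbb F$. A presentation of a $d$-parameter persistence module is a matrix $A$ over $\mathbb F$ whose rows (generators) and columns (relations) carry grades in $\mathbb R^d$. If $A_{gr}\ne0$, the grade of $g$ is coordinatewise at most that of $r$. The grades are called *critical values*.

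We are given presentations of $M$ and $N$ with $n$ rows and columns in total. For a line $L=\{b+sv:s\in\mathbb R\}$ with all $v_i>0$ and $\max_i v_i=1$, let $M^L,N^L$ be the restrictions to $L$, parametrized by $s$. The *matching distance* is
$$d_{\rm match}(M,N)=\sup_L\ (\min_i v_i)\,d_B(M^L,N^L),$$
where $d_B$ is the bottleneck distance.

### Previous results

For $d=2$, Bapat et al. [2] construct, from the sets $C_M,C_N$ of critical values, a set of $O(n^4)$ *switch points* in the projective plane. Add to it the critical values and their least upper bounds. They show that the distance is attained on a line through two of these points, or on a line of slope 1 through one of them. Brooks, Hacker, Landi, Mahler and Stephenson [6] seek a minimal set of switch points in order to speed up the computation. Their criteria discard many candidates in experiments, but their worst-case bound remains $O(n^4)$ points, and hence $O(n^8)$ lines.

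Kerber, Lesnick and Oudot [14] gave an exact algorithm for $d=2$ with running time $O(n^{8+\omega})$. The best previous bound is due to Bjerkevik and Kerber [4]: expected time $O(n^5\log^3n)$, with $O(n^2)$ space.

For $d\ge3$ I know of no published exact algorithm. Botnan and Lesnick [5, §6.2.1] note this gap and expect the two-parameter methods to extend.

### New results

We charge unit cost for arithmetic and comparisons on real numbers, for operations in $\mathbb F$, and for generating random $O(\log n)$-bit integers. Let $\omega$ be the matrix multiplication exponent over $\mathbb F$.

**Theorem 1.** For fixed $d\ge2$ and $\varepsilon>0$, there is a randomized algorithm that always returns the exact value of $d_{\rm match}(M,N)$. It uses $O(n^2\log n)$ space, and its expected running time is
$$O(n^{2+\omega+\varepsilon})\quad\text{if } d=2,\qquad\qquad O(n^{4d-4+\varepsilon})\quad\text{if } d\ge3 .$$

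No general position is assumed. Since $\omega<2.371339$ over every field [1], the time for $d=2$ is $O(n^{4.372})$. In characteristic zero, the recently announced bound $\omega\le 9/4$ [17] gives $O(n^{4.25+\varepsilon})$. I do not claim that these exponents are optimal.

The second theorem determines the worst-case order of the minimal set sought in [6].

**Theorem 2.** For every $k$ there are a set $C\subset\mathbb R^2$ of size $\Theta(k)$ and $k^6$ pairs $(M,N)$ of rectangle-decomposable modules with the following properties.

1. Each module has a minimal presentation of size $O(k)$ whose set of grades is exactly $C$.
2. For each pair, the matching distance is attained on exactly one line.
3. These $k^6$ lines are distinct, and each point of the projective plane lies on $O(k^2)$ of them.

Consider any rule that produces, from $C_M$ and $C_N$ alone, a set of points guaranteed to meet an optimal line. By Theorem 2 it must sometimes produce $\Omega(n^4)$ points. There are only $O(n^2)$ least upper bounds, so the worst-case number of switch points needed is $\Theta(n^4)$. Likewise, a list of candidate lines built from the critical values alone needs $\Omega(n^6)$ members. Evaluating such a list therefore cannot match Theorem 1.

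The third theorem shows that the exponent must grow linearly with $d$, under a standard hypothesis. A *box module* is the interval module of a product of half-open intervals.

**Theorem 3.** When $d$ is part of the input, deciding whether $d_{\rm match}(M,N)>\lambda$ is NP-hard, and W[1]-hard with parameter $d$. Under the Exponential Time Hypothesis it cannot be done in time $g(d)\,n^{o(d)}$ for any computable $g$. This holds even if $M$ is a box module and $N$ is a direct sum of box modules.

### Method and credit

Following [4], we first decide whether $d_{\rm match}\le\lambda$, using an arrangement of $O(n^2)$ hyperplanes in the space of lines. For $d=2$, the algorithm of [4] spends about $n$ time on each of the $O(n^4)$ cells.

We instead subdivide recursively by cuttings [10, 13]. The new point is that, in a region crossed by $k$ hyperplanes, both the barcode computation and the matching problem compress to matrices of order $O(k)$. This holds even though the persistence pairing changes inside the region.

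Testing for matchings with random determinants is due to Lovász [15]. Maintaining a small block of an inverse during a recursion is used by Harvey [12]. Section 5 adapts randomized slope selection [16], and Section 7 adapts Chan's encoding of cliques by boxes [8].

Throughout, fix $w$ with $\omega<w\le3$. Matrices of order $m$ can then be multiplied, tested for invertibility and inverted in time $O(m^w)$ [7].

## 2. The space of lines

For $a\in[0,1]^d$ and $c\in\mathbb R^d$ put
$$X_i(t)=a_it+c_i,\qquad h(p)=\max_i X_i(p_i).$$
Replacing every grade $p$ by $h(p)$ turns the two presentations into one-parameter presentations. Let $f(a,c)$ be the bottleneck distance between their barcodes.

Given a line $L=\{b+sv\}$, put $\hat v=\min_i v_i$, $a_i=\hat v/v_i$ and $c_i=-a_ib_i$. Then $p\le b+sv$ if and only if $h(p)\le\hat vs$. Hence
$$f(a,c)=\hat v\,d_B(M^L,N^L),\qquad L=\{u:X_1(u_1)=\dots=X_d(u_d)\}.$$
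Lines thus correspond to pairs $(a,c)$ with $a\in(0,1]^d$ and $\max_i a_i=1$, up to adding a common constant to all $c_i$. That addition does not change $f$. On such a line, the box module of $\prod_i[l_i,u_i)$ has the single, possibly empty, bar
$$\big[\max_iX_i(l_i),\ \min_iX_i(u_i)\big).\tag{1}$$

The number of infinite bars of a presentation is its number of rows minus its rank. If these numbers differ for $M$ and $N$, the distance is infinite, so assume they agree. Then $f$ is finite. It is also continuous: moving all grades by at most $\delta$ gives a $\delta$-interleaved module, and so moves the barcode by at most $\delta$ [3].

Translate the grades into $[0,\Lambda]^d$, with $\Lambda>0$, and define
$$Z_j=\{(a,c)\in[0,1]^d\times[-\Lambda,\Lambda]^d:\ a_j=1,\ c_j=0\}.$$

**Lemma 4.** $d_{\rm match}(M,N)=\max_j\max_{Z_j}f$.

*Proof.* The points of $Z_j$ that represent lines are dense in $Z_j$. By continuity this gives "$\ge$".

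Conversely, take a line $(a,c)$ with $a_j=1$, and let $c^*=\max_ic_i$. Every grade $p$ has $h(p)\ge c^*$. Raise each $c_i<c^*-\Lambda$ to $c^*-\Lambda$. For those $i$ we still have $X_i(p_i)\le c^*$, so no $h(p)$ changes. Subtracting the new $c_j$ from all $c_i$ gives a point of $Z_j$ with the same value of $f$. ∎

It remains to maximize $f$ on one box $Z=Z_j$, which has dimension $D=2d-2$. For $z\in Z$ and a row or column $e$, write $h_z(e)$ for the value of $h$ at the grade $(e_1,\dots,e_d)$ of $e$. These values lie in $[0,2\Lambda]$, so $f\le2\Lambda$ on $Z$.

## 3. Pairings and their compression

Let $A$ be an invertible matrix of order $m$ with totally ordered rows and columns. We use the Bruhat decomposition. Its fast computation is known, and we include a short proof.

**Lemma 5.** In time $O(m^w)$ one can write $A=UPV$, where $U,V$ are invertible and upper triangular and $P$ is a permutation matrix.

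*Proof.* The *pivot* of a nonzero column is its last nonzero row. We factor any $m\times s$ matrix with independent columns as $RV$, where $V$ is upper unitriangular and the columns of $R$ have distinct pivots. The case $s=1$ is trivial.

Otherwise split the matrix into halves $[A_1\ A_2]$ and factor $A_1=R_1V_1$ recursively. Let $I$ be the set of pivots of $R_1$, and put $T=R_1[I,\cdot]^{-1}A_2[I,\cdot]$. The matrix $A_2-R_1T$ vanishes on the rows $I$. Factor it recursively as $R_2V_2$; the pivots of $R_2$ then avoid $I$. We obtain
$$[A_1\ A_2]=[R_1\ R_2]\begin{pmatrix}V_1&T\\0&V_2\end{pmatrix}.$$
The time satisfies $t(s)=2t(s/2)+O(ms^{w-1})$, so $t(s)=O(ms^{w-1})$. When $s=m$, sorting the columns of $R$ by pivot gives $R=UP$. ∎

The positions of the ones of $P$ form the *pairing* of $A$. Let $I$ be a final segment of the rows and $J$ an initial segment of the columns. Then $A[I,J]=U[I,I]\,P[I,J]\,V[J,J]$, so
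$$\#\{\text{pairs in }I\times J\}=\operatorname{rank}A[I,J].\tag{2}$$
This formula determines the pairing. The pairing is unchanged if $A$ is multiplied on either side by an invertible upper triangular matrix.

**Lemma 6 (splitting).** Let $\mathcal O$ be a family of orderings of the rows and columns of $A$, and let $o\in\mathcal O$. Let $S$ be a subset of the pairing under $o$. Suppose that each row and each column occurring in $S$ has the same set of predecessors in all orderings in $\mathcal O$.

Then from $A,o,S$ one can compute, in time $O(m^w)$, an invertible matrix $A'$ on the remaining rows and columns with this property: for every ordering in $\mathcal O$, the pairing of $A$ is the union of $S$ and the pairing of $A'$.

*Proof.* Factor $A=UPV$ under $o$. Divide the rows into blocks: each row occurring in $S$ is a block, and so is each maximal run of other rows. Do the same for the columns. By hypothesis, the orderings in $\mathcal O$ differ only within blocks.

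Let $U_0,V_0$ be the block diagonal parts of $U,V$. Put $B=U_0PV_0$, so that
$$A=(UU_0^{-1})\,B\,(V_0^{-1}V).$$
The two outer factors are block upper triangular with identity diagonal blocks. They are therefore upper triangular for *every* ordering in $\mathcal O$. So $A$ and $B$ have the same pairing for each of these orderings.

If $(g,r)\in S$, then $g$ and $r$ are singleton blocks. Hence $B_{gr}$ is the only nonzero entry of $B$ in row $g$ and in column $r$. Delete all these rows and columns from $B$ to obtain $A'$. The claim follows from (2). ∎

### Bars

Replace each of the two presentation matrices $A$ by the invertible matrix
$$\widehat A=\begin{pmatrix}\mathrm{Id}&0\\A&\mathrm{Id}\end{pmatrix}.$$
The added rows and columns are *dummy*, and the original ones are *genuine*. An *element* is a row or column of either enlarged matrix. Its *kind* records its module, whether it is a row or a column, and whether it is dummy.

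At $z\in Z$, order the genuine rows and the genuine columns by $h_z$, breaking ties by a fixed indexing. Dummy rows come first and dummy columns come last, in a fixed order. The two pairings have $n$ pairs in total, which we call the *bars at $z$*. A bar $(g,r)$ is interpreted as follows:

- if $g$ and $r$ are genuine, it is $[h_z(g),h_z(r))$;
- if only $g$ is genuine, it is $[h_z(g),\infty)$;
- if $g$ is dummy, it is *void*.

Formula (2) also characterizes the usual persistence pairing [11, 18], and $A$ is the lower left corner of $\widehat A$. So the nonvoid bars are exactly the two barcodes, apart from bars of length zero. These do not affect the bottleneck distance.

Fix $\lambda\ge0$. The *comparison* of two genuine elements $e,e'$ at $z$ is the list of signs of
$$h_z(e)-h_z(e')-\kappa\lambda,\qquad \kappa\in\{0,\pm1,\pm2\}.$$
A comparison involving a dummy element is the empty list.

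Define a symmetric relation $\sim$ on the bars at $z$:

- $x\sim x$ if $x$ is void or has length at most $2\lambda$.
- For $x\ne y$, we have $x\sim y$ if they are nonvoid bars of different modules, both finite or both infinite, whose corresponding finite endpoints differ by at most $\lambda$.

For $x\ne y$, the relation depends only on the kinds of the four elements and on the comparisons of the elements of $x$ with those of $y$. The collection of all comparisons determines both the pairings and $\sim$.

**Lemma 7.** $f(z)\le\lambda$ if and only if some permutation $\pi$ of the bars at $z$ satisfies $x\sim\pi(x)$ for all $x$.

*Proof.* A matching of cost at most $\lambda$ gives such an involution. Conversely, every nontrivial cycle of $\pi$ alternates between the two modules, so it has even length. Taking every second edge of each such cycle gives a matching of cost at most $\lambda$. ∎

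The next lemma lets us compress the matching problem while the pairing varies. Let $\sigma\subseteq Z$. Suppose some elements are declared *frozen*, and that every comparison involving a frozen element is constant on $\sigma$. Put two unfrozen elements in the same *class* if they have the same kind and the same comparison with each frozen element. The *type* of a pair $(g,r)$ of unfrozen elements is the pair consisting of their classes.

**Lemma 8 (invariance of types).** Let $A'$ be an invertible matrix indexed by the unfrozen rows and columns of one module. The number of pairs of $A'$ of each type is the same for all $z\in\sigma$.

*Proof.* Consider two distinct row classes. If one is dummy, it precedes the other. Otherwise, for some frozen $e$ and some $\kappa$, the expression $h_z(g)-h_z(e)-\kappa\lambda$ has one constant sign on the first class and a different constant sign on the second. Again one class entirely precedes the other, throughout $\sigma$.

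So the row classes are intervals, listed in an order independent of $z$. The same holds for the column classes. By (2) and inclusion–exclusion, the number of pairs of a given type is an alternating sum of four ranks of submatrices of $A'$. Their row and column sets are fixed unions of classes, so these ranks do not depend on $z$. ∎

## 4. The decision algorithm

**Proposition 9.** Given $\lambda\ge0$, one can decide without error whether $\max_Zf\le\lambda$, within the bounds of Theorem 1.

### 4.1 A tree of regions

For genuine elements $e\ne e'$, indices $i,i'$, and $\kappa\in\{0,\pm1,\pm2\}$, consider the affine function
$$z\longmapsto X_i(e_i)-X_{i'}(e'_{i'})-\kappa\lambda\tag{3}$$
on $\mathbb R^D$. If it is nonconstant, put its zero set in a list $H$, with label $\{e,e'\}$. Repetitions are kept, and $|H|\le K:=5d^2n^2$.

For any real numbers $x_i,y_{i'}$,
$$\operatorname{sign}\big(\max_ix_i-\max_{i'}y_{i'}\big)=\max_i\min_{i'}\operatorname{sign}(x_i-y_{i'}).$$
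Hence the comparison of $e$ and $e'$ is constant on any convex set that meets no hyperplane labelled $\{e,e'\}$.

We use the following standard fact [10, 13].

**Cuttings.** For fixed $D$ and $\gamma>0$ there is an integer $\rho\ge2$ with the following property. Given a list of $k\ge1$ hyperplanes, one can find in expected time $O(k)$ at most $\rho^{D+\gamma}$ open simplices whose closures cover $Z$, each meeting at most $k/\rho$ members of the list.

(One triangulates, inside $Z$, the arrangement of $O(\rho\log\rho)$ random members of the list. By the epsilon-net theorem this succeeds with probability at least $1/2$, and success can be checked. Repetitions and degeneracies are allowed.)

Each node of our tree consists of a nonempty open convex set $\sigma$, a point $z_\sigma\in\sigma$, and a sublist $H_\sigma\subseteq H$ containing every member of $H$ that meets $\sigma$. The root is the interior of $Z$, with list $H$.

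If $H_\sigma$ is empty, then $\sigma$ is a leaf. Otherwise take a cutting for $H_\sigma$. Each simplex $\Delta$ that meets $\sigma$ gives a child $\tau=\sigma\cap\Delta$, and $H_\tau$ consists of the members of $H_\sigma$ that meet $\Delta$.

At depth $t$ there are at most $\rho^{(D+\gamma)t}$ nodes, each with $|H_\sigma|\le K/\rho^t$. The depth is thus $O(\log n)$. Each region is defined by $O(\log n)$ inequalities in fixed dimension, so testing it for emptiness and choosing $z_\sigma$ take polylogarithmic time.

On a leaf all comparisons are constant, and so is the truth of $f(z)\le\lambda$, by Lemma 7. The union of the leaves is dense in $Z$. By continuity,
$$\max_Zf\le\lambda\iff f(z_\sigma)\le\lambda\text{ for every node }\sigma.\tag{4}$$

### 4.2 The data at a node

Let $T=n^{O(1)}$ be an upper bound on the number of nodes. In characteristic zero put $\mathbb F'=\mathbb F$. Otherwise let $\mathbb F'$ be a finite field of the same characteristic, of polynomial size at least $2nT$. Its construction and arithmetic take expected polylogarithmic time. The exponent $\omega$ depends only on the characteristic [7, Ch. 15].

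Choose $\xi_{st}$, for $1\le s,t\le n$, independently and uniformly from a subset of $\mathbb F'$ of size $2nT$. These choices are independent of the tree.

An element is *active* at $\sigma$ if it occurs in a label of $H_\sigma$. A bar at $z_\sigma$ is *live* if at least one of its elements is active. The other bars, and their elements, are *frozen*. Every comparison involving a frozen element is constant on $\sigma$, so Lemma 8 applies. The number of live bars is
$$m_\sigma\le\min(n,2|H_\sigma|).$$

We number the bars at $z_\sigma$ bijectively by $1,\dots,n$, in a way specified below. Let $L_\sigma$ be the set of numbers of the live bars. Define the $n\times n$ matrix
$$W_\sigma[s,t]=\begin{cases}\xi_{st}&\text{if the bars numbered $s$ and $t$ are related by $\sim$ at }z_\sigma,\\0&\text{otherwise.}\end{cases}$$
By Lemma 7, $\det W_\sigma$ is a nonzero polynomial in the $\xi_{st}$ exactly when $f(z_\sigma)\le\lambda$.

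We traverse the tree depth first, and continue as long as the matrices $W_\sigma$ are invertible. At $\sigma$ we store the following data, of size $O(m_\sigma^2)$.

* **(a)** Two invertible matrices, one per module, on the unfrozen elements. For every $z\in\sigma$, their pairs at $z$ together with the frozen bars are exactly the bars at $z$.
* **(b)** The partition of the unfrozen elements into classes.
* **(c)** The live bars at $z_\sigma$ and their numbers.
* **(d)** The block $Q_\sigma=W_\sigma^{-1}[L_\sigma,L_\sigma]$.

At the root, choose any numbering. Lemmas 5 and 6 and one matrix inversion give the data, or show that $W_\sigma$ is singular, in $O(n^w)$ operations.

**Lemma 10.** Let $\tau$ be a child of $\sigma$. From the data at $\sigma$, one can test whether $W_\tau$ is invertible, and if so compute the data at $\tau$, in $O(|H_\sigma|+m_\sigma^w)$ operations.

*Proof.* **Step 1: find and number the bars.** Apply Lemma 5 to the matrices (a), ordered at $z_\tau$. This gives the $m_\sigma$ bars at $z_\tau$ other than those frozen at $\sigma$.

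By Lemma 8, these bars have the same multiset of types, relative to $\sigma$, as the live bars at $z_\sigma$. Assign the numbers in $L_\sigma$ to them so that each number keeps its type. Bars frozen at $\sigma$ keep their numbers.

**Step 2: find the change in $W$.** The relation $\sim$ among bars frozen at $\sigma$ is constant on $\sigma$. The relation between a frozen and an unfrozen bar depends only on the frozen bar and on the type of the other. Therefore $W_\tau-W_\sigma$ vanishes outside $L_\sigma\times L_\sigma$. Its block $E$ on $L_\sigma\times L_\sigma$ is computed directly in time $O(m_\sigma^2)$.

**Step 3: update the inverse.** The identity $\det(\mathrm{Id}+XY)=\det(\mathrm{Id}+YX)$ gives
$$\det W_\tau=\det W_\sigma\cdot\det(\mathrm{Id}+Q_\sigma E).$$
This tests whether $W_\tau$ is invertible. If it is, restrict the identity
$$W_\sigma^{-1}=W_\tau^{-1}+W_\sigma^{-1}(W_\tau-W_\sigma)W_\tau^{-1}$$
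to $L_\sigma\times L_\sigma$. This yields
$$W_\tau^{-1}[L_\sigma,L_\sigma]=(\mathrm{Id}+Q_\sigma E)^{-1}Q_\sigma .$$

**Step 4: freeze.** Read the active elements from $H_\tau$. Since $H_\tau\subseteq H_\sigma$, bars frozen at $\sigma$ stay frozen. Thus $L_\tau\subseteq L_\sigma$, and restriction gives (c) and (d).

The elements of the newly frozen bars have constant sets of predecessors on $\tau$. So Lemma 6, applied to the orderings at the points of $\tau$, removes these bars from the matrices and gives (a).

Finally, refine the old classes of the remaining elements by their comparisons, evaluated at $z_\tau$, with the newly frozen elements. This amounts to sorting $O(m_\sigma)$ vectors of length $O(m_\sigma)$, and gives (b). ∎

### 4.3 Proof of Proposition 9

If the traversal finishes with every $W_\sigma$ invertible, answer "yes". This is correct by (4).

If it meets a singular $W_\sigma$, decide directly whether $f(z_\sigma)\le\lambda$. This takes time $O(n^3)$ by Lemma 5, Lemma 7 and bipartite matching. If $f(z_\sigma)>\lambda$, answer "no". Otherwise restart with fresh randomness. Every answer is therefore correct.

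The tree and the numberings do not depend on the $\xi_{st}$, so we may condition on them. At a node with $f(z_\sigma)\le\lambda$, the determinant is a nonzero polynomial of degree $n$. By the Schwartz–Zippel lemma it vanishes with probability at most $1/(2T)$. An attempt thus restarts with probability at most $1/2$.

To bound the time of an attempt, consider a depth $t$ that has internal nodes, and put $k=K/\rho^t\in[1,K]$. There are at most $K^\gamma(K/k)^D$ nodes at this depth, each with $O(1)$ children. Also $k=O(\min(n,k)^2)$. By Lemma 10, generating and processing all their children takes expected time
$$O\!\left(K^{D+\gamma}\,\frac{\min(n,k)^w}{k^D}\right),$$
up to polylogarithmic factors.

If $D=2$, the fraction is at most $n^{w-2}$. If $D\ge4$, it is at most $1$. Summing over the $O(\log n)$ depths gives, up to polylogarithmic factors, $n^{2+w+2\gamma}$ for $d=2$ and $n^{4d-4+2\gamma}$ for $d\ge3$. Now take $\gamma$ and $w-\omega$ small enough.

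The traversal keeps $O(\log n)$ nodes in memory, each using $O(n^2)$ space. ∎

## 5. The exact value: proof of Theorem 1

Let $f^*=\max_Zf$. One call to Proposition 9 decides whether $f^*=0$, so assume $f^*>0$.

Regard (3) as a function of $(z,\lambda)\in\mathbb R^{D+1}$. Let $H^+$ list the zero sets of the nonconstant such functions, the hyperplanes bounding $Z\times\mathbb R$, and the hyperplane $\lambda=0$. Then $|H^+|=O(K)$. Call $\lambda$ the *height*, and call a flat *horizontal* if the height is constant on it.

By Lemma 7, the bounded set
$$\{(z,\lambda):z\in Z,\ 0\le\lambda<f(z)\}$$
is a union of faces of the arrangement of $H^+$. The supremum of the height on this set is $f^*$. Hence $f^*$ is the height of a vertex of the arrangement.

We define two sorts of *candidates*, each with a value.

1. A $D$-tuple from $H^+$ whose intersection is a horizontal line. Its value is the height of that line.
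2. A $(D-1)$-tuple whose intersection is a nonhorizontal 2-plane $\Pi$, together with two members of $H^+$ that cut $\Pi$ in nonhorizontal lines meeting in a single point. Its value is the height of that point.

A vertex is the intersection of $D+1$ hyperplanes with independent normals. The first $D-1$ of them meet in a 2-plane, and the last two cut this plane in lines through the vertex. If one of these lines is horizontal, we get a candidate of the first sort. Otherwise we get one of the second sort. So $f^*$ is the value of one of the $O(K^{D+1})$ candidates.

**Sampling.** Given $\alpha<\beta$, we can count the candidates with value in $(\alpha,\beta)$, and sample one uniformly, in time $O(K^D\log K)$ and space $O(K)$.

Candidates of the first sort are simply enumerated. For the second sort, treat the $(D-1)$-tuples one at a time. In coordinates $(u,\lambda)$ on $\Pi$, each nonhorizontal line is a graph $u=\ell(\lambda)$. Two such lines cross at a height in $(\alpha,\beta)$ exactly when
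$$(\ell(\alpha)-\ell'(\alpha))(\ell(\beta)-\ell'(\beta))<0.$$
Sort the lines lexicographically by $(\ell(\alpha),\ell(\beta))$. The crossing pairs are then the strict inversions of the sequence of values $\ell(\beta)$. In time $O(K\log K)$, merge sort counts for each line the inversions it forms with later lines. One pass over all tuples gives the total, and a second pass locates the candidate with a uniformly random index.

**Search.** Maintain $\alpha<f^*\le\beta$, starting from $\alpha=0$ and $\beta=2\Lambda$. While some candidate has its value in $(\alpha,\beta)$, sample one and apply Proposition 9 to its value $\lambda$. Replace $\beta$ by $\lambda$ if $f^*\le\lambda$, and replace $\alpha$ by $\lambda$ otherwise. When no candidate remains, $f^*=\beta$.

With probability at least $1/2$, a round removes at least a quarter of the remaining candidates. So the expected number of rounds is $O(\log n)$. Since $K^D=O(n^{4d-4})$, Theorem 1 follows from Proposition 9 (with a smaller $\varepsilon$) and Lemma 4. ∎

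## 6. Switch points: proof of Theorem 2

Here $d=2$. Normalize $c_2=0$, and write $X(t)=a_1t+c$ and $Y(t)=a_2t$. Recall that $0<a_1,a_2\le1$.

### 6.1 A pair with a prescribed optimal line

Let $\eta=1/100$. Choose points $P_i=(p_i,q_i)$, for $i=1,2,3$, whose coordinates are within $\eta$ of
$$(-2003,-1002),\qquad(-1,-1001),\qquad(1,1001),$$
respectively. Let $M$ be the sum of the rectangle modules
$$x_1=[-1005,1005)\times[q_1,q_3),\qquad x_2=[-1005,1005)\times[q_2,q_3),$$
$$x_3=[-1700,200)\times[-2200,200).$$
Let $N$ be the sum of
$$y_0=[-500,500)^2,\qquad y_1=[p_1,500)\times[-2500,500),$$
$$y_2=[p_2,1000)\times[-500,1000),\qquad y_3=[-1000,p_3)\times[-1000,500).$$
We also allow finitely many additional squares of side $\eta$ in both modules. We use the same name for a rectangle and its bar (1).

Let $L^*$ be the line through the midpoint of $P_2P_3$ that is parallel to $P_1P_3$. Its parameters are
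$$a_2=1,\qquad a_1=\frac{q_3-q_1}{p_3-p_1}\in(0.999,1),\qquad c=\frac{q_2+q_3-a_1(p_2+p_3)}2\in[-2\eta,2\eta].\tag{5}$$

**Lemma 11.** The matching distance of $M$ and $N$ is attained on $L^*$ and on no other line.

*Proof.* Put
$$T_1=Y(q_1)-X(p_1),\qquad T_2=X(p_2)-Y(q_2),\qquad T_3=Y(q_3)-X(p_3).$$
On $L^*$ these have a common value $\mu$, and (5) gives $|\mu-1000|<0.03$.

Write $p_2=\theta p_1+(1-\theta)p_3$ with $0<\theta<1$. In the combination $\theta T_1+T_2+(1-\theta)T_3$ the terms in $a_1$ and $c$ cancel. So on every line it equals $2a_2\mu$. If all $T_i\ge\mu$, it follows that $a_2=1$ and $T_1=T_2=T_3$, which forces (5). Therefore
$$\min_iT_i<\mu\quad\text{on every line other than }L^*.\tag{6}$$

*On $L^*$ we have $f\ge\mu$.* On this line $x_1=[q_1,q_3)$ and $x_2=[q_2,q_3)$. Both are longer than $2\mu+\eta$. In a matching of cost less than $\mu$, neither can be left unmatched or be matched to the bar of a small square.

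The bar $y_1$ starts at $q_1-\mu$, the bar $y_2$ starts at $q_2+\mu$, and the bar $y_3$ ends at $q_3-\mu$. Since $q_1<q_2$, each of these is at distance at least $\mu$ from both $x_1$ and $x_2$. So $x_1$ and $x_2$ would both have to be matched to $y_0$, which is impossible.

*On every other line we have $f<\mu$.* A bar is no longer than the shorter side of its rectangle. So every bar other than $x_1,x_2,y_1$ can be left unmatched at cost at most $950$.

The bar $y_1$ can always be handled at cost at most $999$. If its length is at most $1998$, leave it unmatched. Otherwise match it to $x_3$, whose endpoints (1) are within $304$ of its own.

If $x_1$ has length at most $1998$, then so does $x_2\subseteq x_1$, and $f\le999<\mu$. Suppose then that $x_1$ is longer. By (1), each of
$$2010\,a_1,\qquad (q_3-q_1)a_2,\qquad X(1005)-Y(q_1),\qquad Y(q_3)-X(-1005)$$
exceeds $1998$. This gives $a_1,a_2>0.994$ and $|c|<10$. Hence $|X(t)-t|\le25$ and $|Y(t)-t|\le25$ for $|t|\le2500$. Up to an error of $30$ in each endpoint,
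$$x_1,x_2\approx[-1000,1000),\qquad y_0\approx[-500,500),$$
$$y_1\approx[-2000,500),\qquad y_2\approx[0,1000),\qquad y_3\approx[-1000,0).$$
Moreover, $y_1$ starts at $X(p_1)$, $y_2$ starts at $X(p_2)$, and $y_3$ ends at $X(p_3)$.

So $y_0$ is within $560$ of both $x_1$ and $x_2$, and
$$\begin{aligned}
\|x_1-y_1\|_\infty&=\max\{Y(q_1),X(-1005)\}-X(p_1)\le\max\{T_1,999\},\\
\|x_2-y_2\|_\infty&=X(p_2)-\max\{Y(q_2),X(-1005)\}\le T_2,\\
\|x_2-y_3\|_\infty&=\min\{Y(q_3),X(1005)\}-X(p_3)\le T_3 .
\end{aligned}$$
By (6), one of these three pairs costs less than $\mu$. Match that pair, and match the other of $x_1,x_2$ to $y_0$. If $y_1$ is still unmatched, handle it as above. The resulting matching costs less than $\mu$. ∎

### 6.2 Many lines with little concurrency

For each of the six coordinates $p_i,q_i$, choose $k$ allowed values, so that all $6k$ values are algebraically independent over $\mathbb Q$. This gives $k^6$ tuples, and thus $k^6$ pairs of modules.

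The minimal presentation of $[l_1,u_1)\times[l_2,u_2)$ has grades $(l_1,l_2)$, $(u_1,l_2)$ and $(l_1,u_2)$. For our seven rectangles, each such grade involves at most one of the six coordinates. So the set $C_0$ of all grades that occur, over all tuples, has size $\Theta(k)$.

To every module add one square of side $\eta$ with lower left corner $p$, for each $p\in C_0$. All the modules now have the same set of grades,
$$C=C_0+\{(0,0),(\eta,0),(0,\eta)\}.$$
This proves part 1, and Lemma 11 proves part 2.

By algebraic independence, the slope in (5) determines $P_1$ and $P_3$. The intercept then determines $P_2$. So the $k^6$ lines are distinct, and a point at infinity lies on at most $k^2$ of them.

Now fix $u\in\mathbb R^2$. It lies on the line of a tuple exactly when
$$G:=(p_3-p_1)(2u_2-q_2-q_1)-(q_3-q_1)(2u_1-p_2-p_1)=0 .$$
Let $\mathbb K=\mathbb Q(u_1,u_2)$. For a subset $E$ of the $6k$ values, define its *defect* as $|E|-\operatorname{trdeg}_{\mathbb K}\mathbb K(E)$. The defect is at most $2$, because $E$ is algebraically independent over $\mathbb Q$ and $\operatorname{trdeg}_{\mathbb Q}\mathbb K\le2$.

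Start with $E=\emptyset$. As long as there is a tuple whose entries outside $E$ are algebraically dependent over $\mathbb K(E)$, add its entries to $E$. Each step raises the defect, so the process stops with $|E|\le12$.

Take any tuple with $G=0$, and call its entries outside $E$ *free*. They are algebraically independent over $\mathbb K(E)$. So $G$ stays zero when the free entries are replaced by arbitrary real numbers.

However, each of the following operations changes $G$ by $\pm(q_3-q_1)$ or $\pm(p_3-p_1)$, and these are nonzero:

- adding $1$ to $p_2$;
- adding $1$ to $q_2$;
- adding $1$ to both $p_1$ and $p_3$;
- adding $1$ to both $q_1$ and $q_3$.

Hence $p_2$ and $q_2$ are not free, at most one of $p_1,p_3$ is free, and at most one of $q_1,q_3$ is free. At least four entries therefore lie in $E$. So $u$ lies on at most $\binom62\,12^4k^2$ of the lines, which proves part 3. ∎

## 7. Many parameters: proof of Theorem 3

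We reduce from $k$-Clique, with $k\ge2$. After adding isolated vertices if necessary, let the vertices be the integers in $[-V,V]$, where $V\ge1$. Use $d=k+1$ coordinates, numbered $0,\dots,k$. Put $\delta=1/20$ and $\lambda=80V^2$.

Let $M$ be the module of the box
$$x=[-\lambda-\delta,\ \lambda+\delta)\times[-\lambda-V-\delta,\ \lambda+V+\delta)^k.$$
For each $1\le i<j\le k$ and each ordered pair $(s,t)$ of equal or nonadjacent vertices, $N$ has one box $y_{ijst}$. Its side is $[s-\frac34,s+\frac34)$ in coordinate $i$, is $[t-\frac34,t+\frac34)$ in coordinate $j$, and is $[-2V,2V)$ in every other coordinate. On every line, all bars of $N$ have length at most $3/2$.

We show that $d_{\rm match}(M,N)>\lambda$ if and only if the graph has a $k$-clique. Normalize $c_0=0$.

*Suppose $s_1,\dots,s_k$ is a clique.* Take all $a_i=1$, and $c_i=-s_i$ for $i\ge1$. The bar of $x$ is $[-\lambda-\delta,\lambda+\delta)$, so leaving it unmatched costs more than $\lambda$.

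For each box $y_{ijst}$ we have $s\ne s_i$ or $t\ne s_j$. So its bar is contained in $[\frac14,\infty)$ or in $(-\infty,-\frac14)$. Matching $x$ to it also costs more than $\lambda$. Thus $f>\lambda$ on this line.

*Suppose there is no $k$-clique.* Take any line. If the bar $[\alpha,\beta)$ of $x$ has length at most $2\lambda$, the empty matching costs at most $\lambda$. Assume it is longer.

The bar is contained in $[-\lambda-\delta,\lambda+\delta)$, so
$$|\alpha+\lambda|\le\delta,\qquad|\beta-\lambda|\le\delta.\tag{7}$$
For every $i$, formula (1) gives
$$X_i(-\lambda-V-\delta)\le\alpha,\qquad X_i(\lambda+V+\delta)\ge\beta.$$
It follows that $|c_i|\le V+2\delta$ and $1-a_i\le2V/\lambda$. Therefore
$$|X_i(t)-t-c_i|\le\delta\qquad\text{for }|t|\le2V.\tag{8}$$

For each $i\ge1$ choose a vertex $s_i$ with $|s_i+c_i|\le\frac12$. As there is no clique, some $s_i,s_j$ with $i<j$ are equal or nonadjacent. Consider $y=y_{ijs_is_j}$.

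By (8), the image of each side of $y$ under the corresponding map contains $[-\delta,\delta)$. For coordinates $i$ and $j$ this uses $\frac34-\frac12-\delta\ge\delta$. For the others it uses $2V-(V+2\delta)-\delta\ge\delta$.

So the bar of $y$ contains $[-\delta,\delta)$ and has length at most $3/2$. By (7), matching it to $x$ costs at most $\lambda$. Leave all other bars unmatched. Thus $f\le\lambda$ on every line.

A box module has one generator and $d$ relations. So the reduction runs in polynomial time, with $n=O(k^3V^2)$ and $d=k+1$. The problem $k$-Clique is NP-hard and W[1]-hard, and under the Exponential Time Hypothesis it has no $g(k)V^{o(k)}$ algorithm [9]. The theorem follows. ∎
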